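# Sharp spectral mapping theorems for complex and quaternionic sectorial operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Gantner proved the spectral mapping theorem for the quaternionic $H^\infty$-calculus for functions with polynomial limits at $0$ and $\infty$. The best complex results need finite variation along rays. We show that on a Hilbert space finite $p$-variation on the two boundary rays suffices whenever
$$p<\frac{\pi}{2\arccos(1/M)},\qquad M=\sup_{t>0}\|t(t+T)^{-1}\|,$$
and that this fails at the endpoint. An exponent $p>1$ is available on every superreflexive space. We deduce a characterisation of the functions for which the theorem holds for all Hilbert space operators of a given angle. Mere existence of the limits gives one inclusion, but not the other, even if $f(T)$ is bounded.

## 1. Results

Let $X\neq0$ be a complex Banach space or a two-sided quaternionic Banach space. Let $T$ be sectorial of angle $\omega\in[0,\pi)$ on $X$, not necessarily injective or densely defined. Write $\tilde\sigma(T)$ for its spectrum (the $S$-spectrum in the quaternionic case), with $\infty$ added if $T$ is not bounded. Put
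$$D=\tilde\sigma(T)\cap\{0,\infty\},\qquad M(T)=\sup_{t>0}\|t(t+T)^{-1}\|,\qquad \Sigma_\varphi=\{z\ne0:|\arg z|<\varphi\}.$$

Let $f$ be meromorphic on $\Sigma_\varphi$, where $\omega<\varphi<\pi$, and regularisable, so that $f(T)$ is defined as in [CG, H2]. In the quaternionic case $f$ is always intrinsic, and we identify it with its restriction to a complex plane. Limits at $0$ and $\infty$ are taken within $\Sigma_\varphi$ and may be infinite. We study the identity
$$\tilde\sigma(f(T))=f(\tilde\sigma(T)).\tag{SM}$$

### Previous results

The identity (SM) is known under the following conditions at each $d\in D$. If $f(d)=\infty$, read $1/f$ for $f-f(d)$.

* The difference $f-f(d)$ decays polynomially. See [H2, Theorem 2.7.8] for complex operators. For quaternionic operators this is the spectral mapping theorem of Colombo and Gantner [CG].
* For complex operators, $f-f(d)=O(|\log|z||^{-\beta})$ with $\beta>1$ suffices (Haase [H1]). More generally, integrability of $f-f(d)$ against $|dz|/|z|$ along rays suffices (Oliva-Maza [O]; see [OW] for this condition of "quasi-regularity").

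Batty, Gomilko and Tomilov [BGT] prove spectral mapping theorems for densely defined complex operators when $f'$ lies in the Hardy space $H^1$ of a larger sector. All these conditions force finite variation along rays near $d$.

### New results

The $p$-variation of a curve $\gamma$ is the supremum of $(\sum_k\operatorname{dist}(\gamma(t_k),\gamma(t_{k+1}))^p)^{1/p}$ over finite increasing sequences $(t_k)$. For $1\le p<\infty$, write $f\in V_p(d,\vartheta)$ if both curves $t\mapsto f(te^{\pm i\vartheta})$ have finite $p$-variation for $t$ near $d$, in the chordal metric. For $M\geq1$ put
$$\alpha(M)=\tfrac2\pi\arccos\tfrac1M,\qquad p_M=1/\alpha(M)\in(1,\infty].$$

**Theorem 1.** Suppose that $M(T)\le M$ and that $f$ has a limit at each $d\in D$.

**(a)** We always have $f(\tilde\sigma(T))\subset\tilde\sigma(f(T))$.

Moreover, (SM) holds in each of the following cases.

**(b)** $X$ is a Hilbert space, $p<p_M$, and $f\in V_p(d,\omega)$ for $d\in D$.

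**(c)** $X$ is superreflexive, $p<p(X,M)$, and $f\in V_p(d,\omega)$ for $d\in D$. Here $p(X,M)>1$ depends only on $X$ and $M$.

**(d)** $X$ is arbitrary and, for some $\vartheta\in(\omega,\varphi)$, $f\in V_1(d,\vartheta)$ for $d\in D$.

No bounded $H^\infty$-calculus is assumed.

**Theorem 2 (sharpness).** Let $M>1$. For each of the following statements there are an invertible operator $T$ of angle $0$ on a Hilbert space, with $M(T)\le M$, and an intrinsic $f\in H^\infty(\Sigma_\pi)$ with limit $0$ at $0$ and $\infty$, for which the statement holds.

**(a)** The function $f$ has finite $p_M$-variation on every ray, but $f(T)$ is unbounded. Thus Theorem 1(b) fails at $p=p_M$.

**(b)** The operator $f(T)$ is bounded, but $1\in\tilde\sigma(f(T))\setminus f(\tilde\sigma(T))$.

**Theorem 3 (characterisation).** Let $f$ be holomorphic on $\Sigma_\varphi$, with limits at $0$ and $\infty$, and with $|f(z)|\le C(|z|^n+|z|^{-n})$ for some $n$. For $0\le\omega<\varphi$ the following are equivalent.

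1. (SM) holds for every injective $T$ of angle $\omega$ on every Hilbert space.
2. (SM) holds for every injective $T$ of angle $\omega$ on every superreflexive space.
3. $f\in V_p(0,\omega)\cap V_p(\infty,\omega)$ for every $p>1$.

All three theorems hold over both $\mathbb C$ and $\mathbb H$. To my knowledge they are new even over $\mathbb C$, apart from Theorem 1(d), whose bounded holomorphic case is essentially in [BGT]. That part is included so that Theorem 1 contains the theorem of [CG].

We will use an elementary observation.

**(V)** If the supremum and the variation of a function on $[n,n+1)$ are at most $d_n$, and $(d_n)\in\ell^p$, then the function has finite $p$-variation.

Indeed, increments inside $[n,n+1)$ contribute at most $d_n^p$, and at most two other increments have an endpoint there.

By (V) and Cauchy's estimate in the variable $\log z$, the rate $O(|\log|z||^{-\beta})$ suffices on Hilbert spaces as soon as $\beta>\alpha(M)$. For example, consider
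$$f_\beta(z)=\frac{\sin\log(1+z)}{(\log(2+z))^\beta},\qquad 0<\beta\le1.$$
These functions have infinite variation on $(0,\infty)$, so the earlier results do not cover them. Nevertheless $f_1$ satisfies (SM) for every sectorial operator on every superreflexive space, including $L^r$ for $1<r<\infty$. On a Hilbert space with $M(T)\le\sqrt2$, every $\beta>1/2$ works.

## 2. Preliminaries

### The complex calculus

Let $A$ be a complex sectorial operator. As an auxiliary tool we use the standard extension of the calculus that ignores $0$ or $\infty$ when that point is not in $D$; see [H2, §2.5] and [CG, §3.2].

Call $\Omega=\Sigma_\theta\cap\{r<|z|<R\}$ *admissible* if $\omega<\theta<\pi$, $\sigma(A)\setminus\{0\}\subset\Omega$, $r=0$ exactly when $0\in D$, and $R=\infty$ exactly when $\infty\in D$. The primary functions of the extended calculus are the bounded holomorphic functions on admissible domains with finite polynomial limits on $D$. If these limits vanish, the associated operator is the Cauchy integral over the boundary of a slightly smaller admissible domain. One then regularises as usual.

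We use the following facts from [H2, §§1.2, 2.3–2.5, 2.7].

**(F1)** In either calculus the regularisable functions form an algebra. We have $f(A)+g(A)\subset(f+g)(A)$ and $f(A)g(A)\subset(fg)(A)$, with equality if $g(A)$ is bounded. The operator $\mu-f(A)$ is injective if and only if $(\mu-f)^{-1}$ is regularisable, and its inverse is then $(\mu-f)^{-1}(A)$.

**(F2)** If $A$ is not injective, a regularisable $f$ has a finite polynomial limit at $0$, and $f(A)=f(0)$ on $\ker A$. If $A$ is injective, then $f(A)=f(1/\cdot)(A^{-1})$.

**(F3)** $f(\sigma(A)\setminus\{0\})\subset\tilde\sigma(f(A))$.

**(F4)** Suppose $g$ is meromorphic on some $\Sigma_\theta$ with $\theta>\omega$, has finite polynomial limits on $D$, and has no pole in $\sigma(A)\setminus\{0\}$. Then $g(A)$ is defined and bounded in the extended calculus.

### Passing between $\mathbb H$ and $\mathbb C$

The close relation between the intrinsic and complex calculi is known; compare [G]. We need the following form of it.

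Let $T$ be quaternionic, and let $A=T_{\mathbb C}$ be the complexification of $T$ as a real-linear operator. Complexification preserves superreflexivity, the Hilbert space property, and operator norms. Let $s=a+Ib$, $z=a+ib$ and $Q=T^2-2aT+|s|^2$. Then $Q_{\mathbb C}=(A-z)(A-\bar z)$. Since $\sigma(A)$ is invariant under conjugation,
$$s\in\sigma_S(T)\iff z\in\sigma(A).$$
This equivalence holds for every closed right-linear operator. Moreover,
$$(z-A)^{-1}=[(a-T)Q^{-1}]_{\mathbb C}-ib[Q^{-1}]_{\mathbb C},\qquad S_R^{-1}(a\pm Ib,T)=(a-T)Q^{-1}\mp IbQ^{-1}.$$
Taking the sum and difference of the two $S$-resolvents shows that $A$ is sectorial of angle $\omega$.

Let $f$ be intrinsic and decay polynomially at $0$ and $\infty$. Adding the contributions of the two rays in either Cauchy integral eliminates the imaginary unit. Both integrals become the same integral of real multiples of $Q^{-1}$ and $TQ^{-1}$. Thus $f(A)=f(T)_{\mathbb C}$. This identity also holds for $1$ and $(1+z)^{-1}$, and it passes through regularisation. It therefore suffices to prove the positive results over $\mathbb C$.

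Conversely, let $A$ be sectorial on a complex space $Y$. Put $T=A\otimes1$ on $Y\otimes_{\mathbb R}\mathbb H$, with the Hilbert tensor norm if $Y$ is Hilbert and the injective norm otherwise. Now $Q=(A-z)(A-\bar z)\otimes1$. Hence $T$ is sectorial of the same angle, $M(T)=M(A)$, and $\sigma_S(T)$ is the axially symmetric hull of $\sigma(A)$. As above, $f(T)=f(A)\otimes1$ for intrinsic $f$. Our counterexamples violate (SM) at a real point or at $\infty$, so they transfer to $\mathbb H$.

From now on all spaces are complex.

## 3. Sums of almost successive operators

Power-type estimates for basic sequences in superreflexive spaces are due to Gurariĭ–Gurariĭ and James [GG, J]; for Hilbert space see also [N]. We need the exact Hilbert space exponent, which we obtain by reduction to the argument of Helson and Szegő [HS]. Integrals over the circle $\mathbb T$ are normalised.

**Lemma 4.** Let $M>1$ and $\alpha=\alpha(M)$. Suppose that nonzero vectors $y_1,\dots,y_m$ in a Hilbert space satisfy
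$$\Big\|\sum_{j\le k}c_jy_j\Big\|\le M\Big\|\sum_{j\le m}c_jy_j\Big\|$$
for all $k$ and all scalars $c_j$. Then $\|\sum y_j\|\le C_Mm^{(1+\alpha)/2}\max\|y_j\|$.

*Proof.* Assume $\max\|y_j\|=1$. Put $\rho=e^{-1/m}$, $Y(\zeta)=\sum_j\rho^{-j}y_j\zeta^j$, and $W=\|Y\|^2$ on $\mathbb T$. The $y_j$ are linearly independent, so $W>0$. Also $\int W\le e^2m$.

For a trigonometric polynomial $q=\sum q_l\zeta^l$, Parseval's identity gives
$$\|q\|_W^2:=\int|q|^2W=\sum_n\Big\|\sum_jq_{n-j}\rho^{-j}y_j\Big\|^2.$$
Write $q=q_++q_-$, with frequencies $l\ge0$ and $l<0$ respectively. Passing to $q_+$ restricts the inner sum to $j\le n$. Hence $\|q_+\|_W\le M\|q_++q_-\|_W$. Minimising over scalar multiples of $q_-$ gives
$$|\langle q_+,q_-\rangle_W|\le\kappa\|q_+\|_W\|q_-\|_W,\qquad\kappa=\sqrt{1-M^{-2}}=\sin\tfrac{\pi\alpha}2.\tag{1}$$

By the Fejér–Riesz theorem, $W=|a|^2$ for a polynomial $a$ without zeros in the closed disc. The functions $aq_+$ are dense in $H^2$, and the functions $a\overline{q_-}$ are dense in $\zeta H^2$. So (1) says that the Hankel form with symbol $\bar a/a$ has norm at most $\kappa$. Nehari's theorem gives $b\in H^\infty$ with $|\bar a/a-b|\le\kappa$. Then $h=a^2b$ satisfies $|W-h|\le\kappa W$ on $\mathbb T$, whence
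$$|\arg h|\le\pi\alpha/2,\qquad(1-\kappa)W\le\operatorname{Re}h,\qquad|h|\le2W.$$

By Poisson's formula, $h\neq0$ and $|\arg h|\le\pi\alpha/2$ in the disc. Thus $h^{1/\alpha}$ has nonnegative real part, and Schwarz's lemma gives
$$|h(\rho)|\le|h(0)|\Big(\frac{1+\rho}{1-\rho}\Big)^\alpha\le Cm^{1+\alpha}.$$
Since $\|Y\|^2$ is subharmonic, $\|\sum y_j\|^2=\|Y(\rho)\|^2\le(1-\kappa)^{-1}\operatorname{Re}h(\rho)$. ∎

**Lemma 5.** Let $X$ be superreflexive and $M\geq1$. There is $\gamma_0=\gamma_0(X,M)\in[0,1)$, equal to $\alpha(M)$ if $X$ is Hilbert, with the following property. If commuting operators $R_1,\dots,R_m,P_1,\dots,P_{m-1}$ satisfy
$$\|R_j\|\le1,\qquad\|P_k\|\le M,\qquad\|P_kR_j-1_{j\le k}R_j\|\le m^{-2},$$
then $\|\sum R_j\|\le C(X,M,\gamma)\,m^\gamma$ for every $\gamma>\gamma_0$.

*Proof.* For vectors $z_j$ with $\|z_j\|\le1$, the hypotheses give
$$\Big\|\sum_{j\le k}c_jR_jz_j\Big\|\le M\Big\|\sum_jc_jR_jz_j\Big\|+m^{-2}\sum_j|c_j|.\tag{2}$$
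Fix a unit vector $x$.

*Hilbert case.* Let $\varepsilon>0$ and $\beta=(1+\alpha(M+\varepsilon))/2$. Let $(e_j)$ be the standard basis of $\ell^2$, and put $y_j=(R_jz_j,\,e_j/(\varepsilon m))\in X\oplus\ell^2$. The last term of (2) is at most $\varepsilon\|\sum c_jy_j\|$. So every subfamily of $(y_j)$ satisfies the hypothesis of Lemma 4 with constant $M+\varepsilon$. Hence, for $J\subset\{1,\dots,m\}$,
$$\Big\|\sum_{j\in J}R_jz_j\Big\|\le C|J|^\beta\Big(\max_{j\in J}\|R_jz_j\|+\frac1m\Big).\tag{3}$$

By commutativity, the adjoints satisfy the same hypotheses. Choose unit vectors $z_j$ with $\langle R_jx,z_j\rangle=\|R_jx\|$. Then
$$\sum_{j\in J}\|R_jx\|\le\Big\|\sum_{j\in J}R_j^*z_j\Big\|\le C|J|^\beta.$$
So the $l$-th largest of the numbers $\|R_jx\|$ is at most $Cl^{\beta-1}$. Apply (3), now with $z_j=x$, to the indices whose rank lies in $[2^i,2^{i+1})$. This gives the bound $C2^{i(2\beta-1)}$. Summing over $2^i\le m$ yields $\|\sum R_jx\|\le Cm^{\alpha(M+\varepsilon)}$, and $\varepsilon$ is arbitrary.

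*General case.* We follow the Gurariĭ–James argument. By Enflo's renorming theorem there is a uniformly convex norm with $|\cdot|\le\|\cdot\|\le K|\cdot|$. Let $\delta$ be its modulus of convexity. Let $s_n$ be the maximum of $4$ and the $|\cdot|$-norms of all sums of at most $2^n$ consecutive vectors $R_jx$.

A sum of at most $2^{n+1}$ consecutive vectors has the form $u+v$, where $u,v$ are successive sums with $|u|,|v|\le s_n$. By (2), $|u|\le MK|u-v|+1$. If $|u|\le s_n/2$, then $|u+v|\le3s_n/2$. Otherwise $|u-v|\ge s_n/(4MK)$, and so
$$|u+v|\le2\big(1-\delta(1/(4MK))\big)s_n.$$
Thus $s_{n+1}\le\lambda s_n$ for some $\lambda=\lambda(X,M)\in(1,2)$. Take $\gamma_0=\log_2\lambda$. ∎

We set $p(X,M)=1/\gamma_0$.

## 4. A functional calculus for finite $p$-variation

**Theorem 6.** Let $A$ be sectorial of angle $\omega$ with $M(A)\le M$, and let $g\in H^\infty(\Sigma_\varphi)$, $\varphi>\omega$. If $A$ is not injective, assume that $g$ has a polynomial limit at $0$. Then $g(A)$ is bounded in each of the following cases.

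1. $X$ is superreflexive, $p<p(X,M)$, and $g$ has finite $p$-variation on the rays $\arg z=\pm\omega$.
2. $g$ has finite variation on the rays $\arg z=\pm\vartheta$ for some $\vartheta\in(\omega,\varphi)$.

We write functions in the variable $w=\log z$, put $x=\operatorname{Re}w$, and retain the notation $u(A)$. We work on a strip $S_\theta=\{|\operatorname{Im}w|<\theta\}$ with $\omega<\theta<\pi$. Call $u$ *elementary* if it is bounded and holomorphic on $S_\theta$ and converges exponentially fast as $x\to\pm\infty$. Then $u(A)$ is bounded. The Cauchy integral gives, uniformly in $b\in\mathbb R$,
$$|u(w)|\le e^{-|x-b|/2}\text{ on }S_\theta\quad\Longrightarrow\quad\|u(A)\|\le C.\tag{4}$$

Put $r_b(w)=(1+e^{w-b})^{-1}$. Then $\|r_b(A)\|\le M$, and
$$|r_b|\le C\min(1,e^{b-x}),\qquad|1-r_b|\le C\min(1,e^{x-b}).$$
The functions $\psi_n=r_{n+1}-r_n$ satisfy $|\psi_n|\le Ce^{-|x-n|}$ and $\sum_{n\in\mathbb Z}\psi_n=1$.

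Let $I$ be an interval of integers, possibly infinite. An *atom on $I$* is an elementary $u$ with
$$\|u(A)\|\le1,\qquad|u(w)|\le e^{-\operatorname{dist}(x,I)/2}.$$
By telescoping, $\sum_{n\in I}\psi_n$ is $C$ times an atom on $I$, with $C$ independent of $I$.

**Lemma 7.** Let $X$ be superreflexive and $\gamma>\gamma_0$. Then $\|u(A)\|\le CN^\gamma$ in each of the following cases.

(i) $u$ is a sum of at most $N$ atoms on distinct singletons.

(ii) $u=\sum c_n\psi_n$, where $|c_n|\le1$ and $(c_n)$ is constant on each of at most $N$ intervals partitioning $\mathbb Z$.

*Proof.* First let $u_1,\dots,u_m$, with $m\le N$, be atoms on intervals $I_1<\dots<I_m$ at mutual distance at least $L$. Let $b_k$ be the midpoint of the gap after $I_k$. We claim that
$$|(r_{b_k}-1_{j\le k})u_j|\le Ce^{-L/4}e^{-|x-b_k|/2}.$$
Suppose $j\le k$. For $x\ge b_k$, use $\operatorname{dist}(x,I_j)\ge L/2+x-b_k$. For $x<b_k$, use $|1-r_{b_k}|\le Ce^{x-b_k}$ and $b_k-x+\operatorname{dist}(x,I_j)\ge L/2$. The case $j>k$ is symmetric.

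By (4), for a suitable integer $L\le C\log(2N)$, Lemma 5 applies to $R_j=u_j(A)$ and $P_k=r_{b_k}(A)$. Thus $\|\sum u_j(A)\|\le CN^{\gamma'}$ for any fixed $\gamma'\in(\gamma_0,\gamma)$.

For (i), split the singletons into residue classes modulo $L$, and use $LN^{\gamma'}\le CN^\gamma$.

For (ii), remove the last $L$ points from each interval that is bounded above, or all its points if it has fewer. The remaining intervals are $L$-separated. At most $LN$ points were removed, and (i) bounds their contribution by $C(LN)^{\gamma'}\le CN^\gamma$. ∎

*Proof of Theorem 6.*

**Step 1: from two lines to a strip.** In case 1 fix $p<p_1<q<1/\gamma_0$. In case 2 let $q=1$. We claim that, for some $\theta>\omega$,
$$b_n:=\sup\{|g'(w)|:w\in S_\theta,\ n\le x\le n+1\}\quad\text{satisfies}\quad(b_n)\in\ell^q.\tag{5}$$

All derivatives of $g$ are bounded on smaller strips. In case 1, the oscillations $o_n$ of $g$ on $[n,n+1]\pm i\omega$ lie in $\ell^p$. On these segments the Landau–Kolmogorov inequality gives $|g'|\le C_ko_n^{1-1/k}$ for every $k\ge2$. So $g'\in L^{p_1}$ on both lines $\operatorname{Im}w=\pm\omega$.

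Fix $\varphi'\in(\omega,\varphi)$ and apply the three-lines theorem in its Riesz–Thorin form. It bounds $g'$ uniformly in $L^{p_1}$ on the lines $|\operatorname{Im}w|\le\omega$. It also bounds $g'$ uniformly in $L^{p_1/(1-\tau)}$ on the lines $|\operatorname{Im}w|=(1-\tau)\omega+\tau\varphi'$, for $0<\tau<1$. Since $g'$ is bounded and $q>p_1$, it follows that $g'\in L^q(S_{\theta'})$ for some $\theta'>\omega$.

In case 2 the three-lines theorem gives this directly, with $\theta'=\vartheta$. In both cases subharmonicity of $|g'|^q$ yields (5) for $\theta\in(\omega,\theta')$.

**Step 2: decomposition.** The sequence $c_n=g(n+i\omega)$ has finite $q$-variation, by hypothesis in case 1 and by (5) in case 2. Write
$$g=\sum_nc_n\psi_n+\sum_nh_n,\qquad h_n=(g-c_n)\psi_n.$$
Put $\beta_n=\sum_ke^{-|k-n|/2}b_k$, so that $(\beta_n)\in\ell^q$. Integrating $g'$ gives $|g(w)-c_n|\le C\beta_ne^{|x-n|/2}$. By (4), $h_n$ is therefore $C\beta_n$ times an atom on $\{n\}$.

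We construct elementary functions $g_j\to g$, uniformly on $S_\theta$, such that $g_j(A)$ converges in norm. In case 2, take the partial sums of
$$g=c_{+\infty}+\sum_n(c_{n-1}-c_n)r_n+\sum_nh_n.$$

In case 1, fix $\gamma\in(\gamma_0,1/q)$. Scale $g$ so that $\|\beta\|_q$, $\|c\|_\infty$ and the $q$-variation of $c$ are at most $1$. For $j\geq0$, let $H_j$ be the sum of those $h_n$ with $2^{-j-1}<\beta_n\le2^{-j}$. There are at most $2^{(j+1)q}$ of them. By Lemma 7(i),
$$\|H_j\|_\infty\le C2^{-j},\qquad\|H_j(A)\|\le C2^{-j(1-q\gamma)}.$$

We approximate $c$ by step sequences, as in [CRS]. Start with the value $c_{-\infty}$ and move to the right. Keep the current value until $c_n$ differs from it by more than $2^{-j}$, and then switch to $c_n$. The resulting sequence $c^{(j)}$ has at most $2^{jq}$ jumps, and $\|c-c^{(j)}\|_\infty\le2^{-j}$. For $s_j=\sum_nc_n^{(j)}\psi_n$, Lemma 7(ii) gives
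$$\|s_{j+1}(A)-s_j(A)\|\le C2^{-j(1-q\gamma)}.$$
So $g_j=s_j+H_0+\dots+H_j$ has the required properties.

**Step 3: identification of the limit.** Let $B=\lim g_j(A)$ and $\eta(z)=z(1+z)^{-2}$. Uniform convergence in the Cauchy integral gives $(\eta g)(A)=\eta(A)B$.

If $A$ is injective, then $\eta$ is a regulariser, and $g(A)=B$. Otherwise write
$$g=\frac g{1+z}+(1+z)\eta g.$$
The first term has finite polynomial limits at $0$ and $\infty$, so it gives a bounded operator. By (F1), the second gives the bounded operator $A(1+A)^{-1}B$. ∎

## 5. Proof of Theorem 1

**Part (a).** By (F3), we only need $f(d)\in\tilde\sigma(f(A))$ for $d\in D$. If $d$ is an accumulation point of $\sigma(A)\setminus\{0\}$, this follows from (F3), because $\tilde\sigma(f(A))$ is closed. If $d=0$ and $A$ is not injective, it follows from (F2). If $d=0$ and $A$ is injective, we pass to $A^{-1}$. So we may assume that $d=\infty$ and that $\sigma(A)$ is bounded.

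Let $Y$ be the kernel of the Riesz projection associated with $\sigma(A)$. Since $A$ is unbounded, $Y\ne0$. The part $A_Y$ of $A$ in $Y$ is sectorial and has empty spectrum.

Suppose that $c=f(\infty)\notin\tilde\sigma(f(A))$. Put $g=(c-f)^{-1}$, or $g=f$ if $c=\infty$. Then $g(A)$ is bounded and $g(z)\to\infty$ as $z\to\infty$. The Riesz projection commutes with the calculus, so $g(A_Y)=g(A)|_Y$.

Fix $K>\|g(A_Y)\|$, and choose $r>0$ such that $|g|\ge2K$ on $\Sigma_\varphi\cap\{|z|>r\}$. This domain is admissible for $A_Y$. The functions $u_k=g^{-k}/(1+z)$ are primary on it, and integration over one fixed contour gives $\|u_k(A_Y)\|\le C(2K)^{-k}$. By (F1),
$$\|(1+A_Y)^{-1}\|=\|g(A_Y)^ku_k(A_Y)\|\le C2^{-k}\to0.$$
This contradicts $Y\ne0$.

**Parts (b)–(d).** Let $\mu\notin f(\tilde\sigma(A))$. Put $g=(\mu-f)^{-1}$, or $g=f$ if $\mu=\infty$. By (F1), it suffices to show that $g(A)$ is defined and bounded in the extended calculus.

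The function $g$ has finite limits on $D$ and no pole in $\sigma(A)\setminus\{0\}$. Möbius maps are bi-Lipschitz for the chordal metric. So near each $d\in D$, $g$ has finite Euclidean $p$-variation on the rays $\arg z=\pm\vartheta$. Here $\vartheta=\omega$ in (b) and (c), and $p=1$ in (d).

Suppose that $\infty\in D$, and fix $\theta\in(\vartheta,\varphi)$. For large $a$, the function $g$ is bounded and holomorphic near the half-strip $\Pi=\{x\ge a,\ |\operatorname{Im}w|\le\theta\}$. Let $\Gamma$ consist of the two horizontal sides of $\partial\Pi$, positively oriented, and define
$$g_\infty(w)=\frac1{2\pi i}\int_\Gamma g(\zeta)\frac{e^{-(\zeta-w)^2}}{\zeta-w}\,d\zeta,\qquad w\in S_\theta.$$
This function is holomorphic. On every smaller strip it is bounded and decays exponentially as $x\to-\infty$. By Cauchy's formula, inside $\Pi$ the difference $g-g_\infty$ is the same integral over the vertical side. So it decays exponentially as $x\to+\infty$. Both decay statements also hold for the derivatives.

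Consequently $g_\infty$ has finite $p$-variation on the whole lines $\operatorname{Im}w=\pm\vartheta$, and it has polynomial limit $0$ at $z=0$. By Theorem 6, $g_\infty(A)$ is bounded. If $\infty\notin D$, put $g_\infty=0$.

If $0\in D$ and $A$ is injective, construct $g_0$ symmetrically. Otherwise put $g_0=0$; when $A$ is not injective, $g$ already has a finite polynomial limit at $0$, by (F2).

Now $g-g_0-g_\infty$ satisfies the hypotheses of (F4). Hence $g(A)$ is a sum of three bounded operators. ∎

## 6. Proofs of Theorems 2 and 3

We use multipliers on conditional bases, a method due to Baillon and Clément [BC]. Related examples on $L^2(\mathbb T)$ appear in [S].

### Three constructions

**Operators.** An *$M$-block* is a finite-dimensional normed space with an ordered basis whose initial-sum projections have norm at most $M$. By Abel summation, a diagonal operator $m=(m_k)$ on an $M$-block satisfies
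$$\|m\|\le|m_{\rm last}|+M\sum_k|m_{k+1}-m_k|.\tag{6}$$

On each of a sequence of $M$-blocks take a diagonal operator with entries $s_ke^{i\omega}$, where $0<R\le s_1<s_2<\cdots$. Let $A$ be their $\ell^2$-direct sum, and put $\Lambda=e^{i\omega}[R,\infty)$. The variation of $\lambda\mapsto(z-\lambda)^{-1}$ on $\Lambda$ is at most $\pi/\operatorname{dist}(z,\Lambda)$. So (6) shows that $\sigma(A)\subset\Lambda$ and that $A$ is sectorial of angle $\omega$. If $\omega=0$, it also gives $M(A)\le M$. For holomorphic $f$ of polynomial growth, $f(A)$ acts on each block with entries $f(s_ke^{i\omega})$.

**Weights.** Let $M>1$ and $\alpha=\alpha(M)$. Let $F$ be holomorphic with positive real part in the disc, and put $W=|F|^\alpha$ on $\mathbb T$. Then any finite string of consecutive exponentials $e^{ikt}$ spans an $M$-block in $L^2(W)$.

Indeed, $h=\cos(\pi\alpha/2)F^\alpha$ belongs to $H^1$ and satisfies $|W-h|\le\sin(\pi\alpha/2)W$. Since $\int q_+\overline{q_-}h=0$, inequality (1) holds. Hence $\|q_-\|_W\le M\|q_++q_-\|_W$, and multiplication by exponentials moves the cut to any position.

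**Interpolation.** Suppose we are given infinitely many $M$-blocks, each with a real diagonal operator. List all the entries consecutively as $a_1,a_2,\dots$, put $a_k=0$ for $k\le0$, and assume $a_k\to0$. Let $A$ have eigenvalue $e^k$ on the $k$-th basis vector. By (6), $\tilde\sigma(A)=\{e^k:k\ge1\}\cup\{\infty\}$.

Choose a real even $\hat\chi\in C_c^\infty(-2\pi,2\pi)$ whose $2\pi$-translates sum to $1$. Its inverse Fourier transform $\chi$ is entire, real on $\mathbb R$, and rapidly decreasing on horizontal strips. Moreover $\chi(k)=\delta_{k0}$ and $\sum_k\chi(w-k)=1$. Define
$$f(e^w)=\Phi(w)=\sum_ka_k\chi(w-k).$$
Then $f\in H^\infty(\Sigma_\pi)$ is intrinsic and tends to $0$ at $0$ and $\infty$. The operator $f(A)$ acts on each block as the given diagonal operator.

For $n\le\operatorname{Re}w\le n+1$ and $|\operatorname{Im}w|\le\pi$, the identity $\Phi-a_n=\sum_k(a_k-a_n)\chi(\cdot-k)$ gives
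$$|\Phi(w)-a_n|+|\Phi'(w)|\le C\sum_l\frac{|a_{l+1}-a_l|}{(1+|l-n|)^2}.$$
If $(a_k)$ has finite $p$-variation, the right side is in $\ell^p$ as a function of $n$. Applying (V) to $\Phi(w)-a_{\lfloor\operatorname{Re}w\rfloor}$ shows that $f$ then has finite $p$-variation on every ray.

### Proof of Theorem 2(a)

Let $\alpha=\alpha(M)$. For $J\geq1$ put $N=2^J$, $\rho=1-1/N$, and $t_j=2^j/N$ for $1\le j\le J$. Define
$$G(\zeta)=\sum_{j=1}^J\frac{4^j}N\sum_\pm\frac{1+e^{\pm it_j}\zeta}{1-e^{\pm it_j}\zeta},\qquad F(\zeta)=G(\rho\zeta),\qquad W=|F|^\alpha.$$
Constants below do not depend on $J$.

The real parts of the fractions are Poisson kernels. The Poisson kernel at radius $\rho$ is comparable to $N/(1+N^2t^2)$ for $|t|\le\pi$. Hence
$$|F(e^{it})|\ge c\,4^j\quad\text{for }|t-t_j|\le1/N.$$
By symmetry $F(1)$ is real, so the same comparison gives $0<F(1)\le CJ$. Since $\operatorname{Re}G>0$, the Schwarz–Pick lemma gives
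$$|F(e^{it})|\le4F(1)\frac{|1-\rho^2e^{it}|^2}{(1-\rho^2)^2}\le CJ(1+N|t|)^2.$$

On the block $\operatorname{span}\{e^{ikt}:|k|\le N\}\subset L^2(W)$ take
$$m_k=\sum_{j=1}^J2^{-j\alpha}\cos(kt_j).$$
Then $|m_k|\le C$ and
$$|m_k-m_l|\le\sum_j2^{-j\alpha}\min(2,2^j|k-l|/N)\le C(|k-l|/N)^\alpha.$$
So the $1/\alpha$-variation of $(m_k)_{|k|\le N}$ is at most $C$.

Let $y$ be the Fejér kernel of degree $N$, normalised by $y(0)=1$. Then $0\le y(t)\le C(1+N|t|)^{-2}$ on $[-\pi,\pi]$, and $y(t)\ge1/2$ for $|t|\le1/N$. The upper bound for $F$ gives $\|y\|_W^2\le CJ^\alpha/N$.

On the other hand,
$$(my)(t)=\tfrac12\sum_j2^{-j\alpha}\big(y(t-t_j)+y(t+t_j)\big).$$
All terms are nonnegative, so $my\ge2^{-j\alpha}/4$ on the arc $|t-t_j|\le1/N$. These $J$ arcs have disjoint interiors, and $W\ge c4^{j\alpha}$ on the $j$-th one. Thus $\|my\|_W^2\ge cJ/N$, and
$$\|m\|^2\ge cJ^{1-\alpha}\to\infty.$$

For each $n\ge1$ choose such a block with $\|m\|\ge4^n$, and use the diagonal operator $2^{-n}m$ on it. The concatenated sequence tends to $0$ and has finite $p_M$-variation. The interpolation construction gives $A$ and $f$ as required, with $f(A)$ unbounded. ∎

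### Proof of Theorem 2(b)

Fix an integer $K\ge2$. Put $\tau=\pi/K$ and $c_j=K\operatorname{dist}(j,2K\mathbb Z)$. For $0<\rho<1$ let
$$B(\zeta)=\frac{\log(1-\rho\zeta)}{\log(1-\rho)},\qquad U(\zeta)=\sum_{j=0}^{2K-1}c_jB(e^{-ij\tau}\zeta),\qquad u(t)=\operatorname{Re}U(e^{it}).$$
We have $B(1)=1$, and $|\operatorname{Re}B|\le1$ on the closed disc. As $\rho\uparrow1$, $\operatorname{Im}B\to0$ uniformly, and $B\to0$ uniformly outside each neighbourhood of $1$. Since $|c_{j+1}-c_j|=K$, we can fix $\rho$ so that
$$|\operatorname{Im}U|<\pi\alpha/4,\qquad|u(t+\tau)-u(t)|\le K+1,\qquad|u(j\tau)-c_j|<1.$$
Then $F=e^{2U/\alpha}$ has positive real part, and $W=|F|^\alpha=e^{2u}$.

The Fourier multiplier $m_k=2e^{-K}\cos(k\tau)$ acts by
$$(my)(t)=e^{-K}\big(y(t-\tau)+y(t+\tau)\big).$$
Its norm on $L^2(W)$ is therefore at most $2e$.

Choose a short arc $I$ around $0$ such that the arcs $I+j\tau$, $0\le j\le K$, are disjoint and $|u-Kj|\le1$ on $I+j\tau$. The functions
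$$y_j=|I|^{-1/2}e^{-Kj}1_{I+j\tau}$$
are orthogonal, with norms in $[1/e,e]$. For $1\le j<K$ they satisfy $my_j=y_{j+1}+e^{-2K}y_{j-1}$. Hence $y=y_1+\dots+y_{K-1}$ satisfies
$$\|my-y\|_W\le CK^{-1/2}\|y\|_W$$
with an absolute constant $C$. By density, some nonzero trigonometric polynomial satisfies the same inequality with $2C$. Take a block containing this polynomial.

Apply the interpolation construction to these blocks for $K=2,3,\dots$. The closed operator $f(A)$ has norm at most $2e$ on the dense span of the blocks, so it is bounded. It has $1$ as an approximate eigenvalue. However, $|f|\le2e^{-2}<1$ on $\tilde\sigma(A)$. ∎

### Proof of Theorem 3

Theorem 1(c) gives $3\Rightarrow2$, and $2\Rightarrow1$ is trivial.

Suppose that 3 fails for some $p>1$. By inversion and conjugation we may assume that it fails at $\infty$ on the ray $\arg z=\omega$. Choose a real $\mu\ne f(\infty)$, and choose $R$ so large that $\mu\notin\overline{f(\Lambda)}$, where $\Lambda=e^{i\omega}[R,\infty)$. Then
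$$g(s)=(\mu-f(se^{i\omega}))^{-1}$$
is bounded and continuous on $[R,\infty)$ and has infinite $p$-variation.

Fix $\alpha\in(1/p,1)$. There are $\varepsilon>0$ and points $R\le s_1<\dots<s_{2N}$ such that $|g(s_{2k})-g(s_{2k-1})|>\varepsilon$ for all $k$ and $\varepsilon N^\alpha$ is arbitrarily large. Otherwise the $l$-th largest increment in every partition would be at most $Cl^{-\alpha}$, and the $p$-variation would be finite.

Keeping at least a quarter of the pairs, we may assume that all their increments lie in one quadrant. Then
$$\Big|\sum_{k=1}^{2N}(-1)^kg(s_k)\Big|\ge\varepsilon N/\sqrt2.$$

Take $F=(1-\zeta)/(1+\zeta)$. Then $W(t)=|\tan(t/2)|^\alpha$ and $W(t+\pi)=1/W(t)$. On $\operatorname{span}\{e^{ikt}:1\le k\le2N\}\subset L^2(W)$ let $m_k=g(s_k)$ and $y=\sum_ke^{ikt}$. Since $|y(t)|\le C\min(N,1/|t|)$ on $[-\pi,\pi]$, we have $\|y\|_W^2\le CN^{1-\alpha}$. By Cauchy–Schwarz,
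$$\Big|\sum_k(-1)^km_k\Big|=\Big|\int(my)(t)\,\overline{y(t+\pi)}\Big|\le\|my\|_W\|y\|_W\le CN^{1-\alpha}\|m\|.$$
So $\|m\|\ge c\,\varepsilon N^\alpha$.

Take a sequence of such blocks with $\|m\|\to\infty$, and let $A$ be the direct sum with eigenvalues $s_ke^{i\omega}$. Since $\tilde\sigma(A)\subset\Lambda\cup\{\infty\}$, we have $\mu\notin f(\tilde\sigma(A))$. A bounded inverse of $\mu-f(A)$ would act as $m$ on each block, which is impossible. So 1 fails. ∎

**Remark.** Superreflexivity cannot be weakened to reflexivity in Theorems 1(c) and 3. Suppose that $g$ in the last proof merely has infinite variation. Then the sums $|\sum(-1)^kg(s_k)|$ are still unbounded. Use the $1$-blocks $\mathbb C^{2N}$ with norm $\max_k|c_1+\dots+c_k|$, and test on the unit vector $((-1)^k)$. Their $\ell^2$-sum is reflexive, and (SM) fails on it. This applies to the function $f_1$ of Section 1, with $\omega=0$.
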